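\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short computation of moment Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frauenfelder showed that the moment Floer homology of a real Lagrangian in
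a Marsden-Weinstein quotient is its mod $2$ singular homology with Novikov
coefficients, and deduced the Arnold-Givental conjecture for these
Lagrangians. We give a new proof under the same hypotheses. A count of
vortices on a triangle compares the boundary operator of a small
Hamiltonian with that of its double. Since the Hamiltonian can be halved
indefinitely, this comparison forces the Floer and Morse boundary operators
to have the same rank. The proof needs neither virtual techniques nor
Morse-Bott theory.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a closed symplectic manifold and let $Y$ be the fixed point set
of an antisymplectic involution of $X$. Arnold and Givental predicted that
the Lagrangian $Y$ is rigid in the following sense.

\head{Conjecture (Arnold-Givental)} \emph{If $\phi$ is a Hamiltonian
diffeomorphism of $X$ and $\phi(Y)$ is transverse to $Y$, then}
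$$\#(Y\cap\phi(Y))\geq\sum_k b_k(Y;\Z_2).$$

The first cases are due to Givental \cite{Gi} and Oh \cite{Oh}. Further
ones were found by Lazzarini and by Fukaya, Oh, Ohta and Ono, see
\cite{BSWX} for references. Frauenfelder \cite{F1,F2} considered a
symplectic quotient $\bar M=\mu^{-1}(0)/G$ and the Lagrangian $\bar L$
induced by a real Lagrangian $L\subset M$. He defined moment Floer homology
by counting symplectic vortices, and in \cite{F2} he obtained the following
result. The notation is recalled in section~\ref{moment}.

\begin{thm}\label{main}
Assume (H1)--(H4). There is an isomorphism of graded $\Lambda$-modules
$$HF_*(L,\mu;\Lambda)\cong H_*(\bar L;\Z_2)\otimes_{\Z_2}\Lambda.$$
\end{thm}

\begin{cor}\label{ag}
If $\phi$ is a Hamiltonian diffeomorphism of $\bar M$ and $\phi(\bar L)$ is
transverse to $\bar L$, then
$\#(\bar L\cap\phi(\bar L))\geq\sum_k b_k(\bar L;\Z_2)$.
\end{cor}

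The proof in \cite{F2} passes to a Morse-Bott complex and cancels the
nonconstant strips by a sequence of involutions, which have to be extended
to a Kuranishi structure. Recently Bai, Shelukhin, Wang and Xu \cite{BSWX}
proved the conjecture in general, by equivariant Hamiltonian Floer theory
built on global Kuranishi charts and Fukaya-Ono-Parker perturbations. They
also report an announcement by Hirschi and Porcelli. The argument of
\cite{BSWX} bounds the number of intersection points without computing a
Lagrangian Floer homology.

In this paper Theorem~\ref{main} is proved with one involution,
nondegenerate Hamiltonians and the Sard-Smale theorem. We take as known the
definition and invariance of moment Floer homology, together with the
standard analysis of vortices on which they rest. These are stated in
sections~\ref{analysis} and~\ref{definition}. No part of the computation in
\cite{F2}, and no equivariant localization theorem, is used.

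\subsection{Outline of the paper}

In section~\ref{moment} we extend a Morse function $f$ on $\bar L$ to a
Hamiltonian and multiply it by a small number $\eps$. Weighting a strip of
energy $a$ by $T^a$ turns the boundary operator into a finite matrix
$\partial_\eps$. We define a real number $\rk_\lambda(\partial_\eps)$ which
sees only strips of energy below $\lambda$ and tends to the rank as
$\lambda\to\infty$.

In section~\ref{small} we show that strips of energy below a constant
$\hbar$, independent of $\eps$, are gradient lines. Hence
$\rk_\hbar(\partial_\eps)$ is at most the rank of the Morse boundary
operator $\partial^f$. In section~\ref{doubling} we prove the doubling
inequality $\rk_{2\lambda}(\partial_{2\eps})\leq\rk_\lambda(\partial_\eps)$.
Together these give
$$\rk_{2^k\hbar}(\partial_\eps)\leq\rk_\hbar(\partial_{\eps/2^k})
\leq\rank\partial^f,$$
and in section~\ref{computation} the theorem follows by letting
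$k\to\infty$.

\subsection{Acknowledgements}

Several ideas are borrowed. The reflection of strips appears in
\cite{Oh,F2}. Coupling Floer's equation to a gradient flow on a sphere is
the method of Seidel and Smith \cite{SS}. Equivariant Floer theories for
antisymplectic involutions occur in \cite{KKK,BSWX}. The closest model for
section~\ref{doubling} is Seidel's equivariant pair-of-pants product
\cite{Se}, see also \cite{ShZ}. From there we take the squaring map and the
principle that constant solutions give an invertible leading term. That
such a product multiplies bar lengths is due to Shelukhin \cite{Sh}, and
Bai and Xu \cite{BX} carried this over to vortices. These papers compare
the periodic orbits of a map with those of an iterate. The point added here
is that for the reflection both sides of the comparison are Floer complexes
of the same pair $(L,L)$, so that it can be iterated and determines the
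homology. Section~\ref{small} adapts the classical reduction to Morse
theory \cite{Fl,SZ}.

\section{Moment Floer homology}\label{moment}

\subsection{The set-up}

Let a compact connected Lie group $G$ act effectively on a connected
symplectic manifold $(M,\omega)$ with equivariant moment map
$\mu\colon M\to\g$. We write $\ell_p\eta=X_\eta(p)$ for the infinitesimal
action. Our signs are $\omega(X_\eta,\cdot)=d\langle\mu,\eta\rangle$ and
$\omega(X_H,\cdot)=dH$. The hypotheses of \cite{F2} are as follows.
\begin{description}
\item[(H1)] $L$ is the fixed point set of an antisymplectic involution $R$,
and $R(gp)=S(g)R(p)$ for an automorphism $S$ of $G$. The inner product on
$\g$ is invariant under $G$ and under the differential $\dot S$.
\item[(H2)] $\mu$ is proper, and $G$ acts freely on the regular level
$\mu^{-1}(0)$.
\item[(H3)] $M$ and $L$ are connected and simply connected, and
$\pi_2(M)=0$.
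\item[(H4)] There are a $G$-invariant compatible almost complex structure
$J_0$ with $R^*J_0=-J_0$ and a proper $G$-invariant function $h\geq0$ whose
gradient is tangent to $L$ along $L$, such that $\nabla^2h\geq0$,
$dh(J_0X_\mu)\geq0$ and $\mu\neq0$ outside a compact set.
\end{description}
The metric on $M$ is $\omega(\cdot,J_0\cdot)$. Thus $R$ is an isometry,
$d\mu=-\ell^*J_0$ and $J_0X_H=\nabla H$. Let $G_L$ be the fixed group of
$S$, and let $\g_\pm$ be the $(\pm1)$-eigenspaces of $\dot S$.

Let $\bar L$ be the image of $L\cap\mu^{-1}(0)$ in $\bar M=\mu^{-1}(0)/G$.
We may assume that it is nonempty. Then $\mu\circ R=-\dot S\mu$, since both
sides have the same differential and a common zero. So $R$ descends to
$\bar M$. A vector at a point of $\mu^{-1}(0)$ is called \emph{horizontal}
if it is orthogonal to $\im\ell\oplus J_0\im\ell$. By uniqueness, a
horizontal lift of a path of fixed points stays in $L$ if it starts in $L$.
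Hence $\bar L$ is a union of components of the fixed point set in $\bar M$.
If $p$ and $gp$ both lie in $L\cap\mu^{-1}(0)$, then $S(g)p=gp$ and so
$g\in G_L$. We put $n=\dim\bar L$.

\subsection{The symplectic vortex equations}\label{analysis}

Let $\Sigma$ be the strip $\R\times[0,1]$, or a disk with three boundary
punctures and a conformal metric which is standard on its strip-like ends.
Fix a large sublevel set $M_0$ of $h$. A \emph{datum} $(J,K)$ consists of
$G$-invariant compatible almost complex structures $J_z$, $z\in\Sigma$, and
a one-form $K$ on $\Sigma$ with values in the $G$-invariant functions on
$M$. We require $(J,K)=(J_0,0)$ outside $M_0$. Along $\partial\Sigma$ we
require $R^*J_z=-J_z$ and $K|_{T\partial\Sigma}=0$. Far out on each end,
$J$ is independent of $s$ and $K=H_t\,dt$. Here $H$ is
\emph{nondegenerate}: the time-one map $\phi_{\bar H}$ induced on $\bar M$
makes $\phi_{\bar H}(\bar L)$ transverse to $\bar L$.

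For $u\colon\Sigma\to M$ and $A\in\Omega^1(\Sigma,\g)$ put
$d_Au=du+\ell_uA$ and consider
\begin{equation}\label{vortex}
(d_Au-X_K(u))^{0,1}=0,\qquad *F_A+\mu(u)=0.
\end{equation}
On $\partial\Sigma$ the map $u$ takes values in $L$, the tangential
component of $A$ in $\g_+$ and its normal component in $\g_-$. A
\emph{vortex} is a solution $w=(u,A)$ with relatively compact image and
finite energy
$$E(w)=\int_\Sigma\tfrac12|d_Au-X_K(u)|^2+|\mu(u)|^2.$$
According to the domain we call it a \emph{strip} or a \emph{triangle}.
Vortices are always counted modulo gauge transformations. These are the
maps $g\colon(\Sigma,\partial\Sigma)\to(G,G_L)$ for which the normal
component of $g^{-1}dg$ lies in $\g_-$.

We use the following standard facts.
\begin{description}
\item[(A1) Energy.] The number
$$a(w)=\int_\Sigma u^*\omega-d\big(\langle\mu(u),A\rangle-K(u)\big)$$
is invariant under deformations of $w$ with fixed limits. It equals $E(w)$
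if $K=H_t\,dt$ on the strip, or if $K$ is a fixed function times a closed
one-form. If one adds to such a $K$ a term $K'$ supported in a fixed
compact part of the interior, then $E-a\to0$ uniformly as
$\|K'\|_{C^1}\to0$.
\item[(A2) Fredholm theory.] In a suitable gauge a vortex converges
exponentially on each end to an $s$-independent solution. Gauge classes of
these correspond to the points of $\bar L\cap\phi_{\bar H}(\bar L)$. The
Coulomb condition $\ell^*\xi=d_A^*\alpha$ on variations $(\xi,\alpha)$
defines a local slice. Together with the linearization of (\ref{vortex}) it
gives a Fredholm operator $D_w\colon W^{1,q}\to L^q$ of Cauchy-Riemann
type, whose kernel and cokernel do not depend on $q\in(1,\infty)$. On the
strip its index $\ind(w)$ is the spectral flow.
\item[(A3) Compactness.] For convergent data, a sequence of vortices of
bounded energy has a subsequence converging in $C^\infty_{loc}$ modulo
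gauge, even if the limiting Hamiltonian is degenerate. If the Hamiltonians
on the ends are fixed and the data converge uniformly with all derivatives,
a subsequence converges to a vortex with finitely many strips attached at
its ends. The totals of $a$ and $\ind$ are preserved. If no strip breaks
off, the convergence is in $W^{1,q}$.
\item[(A4) Gluing.] A once broken vortex with regular rigid pieces is the
limit of exactly one end of the corresponding one-dimensional moduli space.
\end{description}
We also use (A3) and (A4) for data which depend on a point of a sphere and,
along an end, on the image of this point under a Morse-Smale gradient flow.
The dependence is constant near the critical points. The flow line then
breaks together with the vortex, and a constant strip over a nonconstant
flow line counts as a piece.

For strips with these boundary conditions see \cite{F1}. See \cite{CGMS}
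for the energy identity and the local theory, \cite{Xu,WX} for gluing and
for surfaces with several ends, and \cite{SS,Se,BX} for the coupling to a
flow. The proofs are local on $\Sigma$ or take place on one end, and so do
not distinguish the triangle from the strip. The exception is the bound
$u(\Sigma)\subset M_0$. It holds on both domains by the maximum principle:
where $u\notin M_0$, the function $h\circ u$ is subharmonic for every
conformal metric \cite[proof of Lemma 2.7]{CGMS}, and its normal derivative
on $\partial\Sigma$ vanishes because $\nabla h$ is tangent to $L$. This
bounds the curvature. Spheres and disks cannot bubble off, since
$\pi_2(M)=\pi_2(M,L)=0$.

\begin{lemma}\label{flat}
Let $(u,A)$ be a vortex such that $\mu(u)=0$, $d_Au$ is horizontal, and $u$
projects into $\bar L$. Then it is gauge equivalent to $(u',0)$, where $u'$
is a horizontal map into $L$.
\end{lemma}
\head{Proof:} The connection is flat, so $A=g^{-1}dg$ with $g=1$ at some
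boundary point. The map $u'=gu$ is horizontal and meets $L$, hence lies in
$L$. On $\partial\Sigma$ both $u$ and $gu$ lie in $L\cap\mu^{-1}(0)$, so
$g(\partial\Sigma)\subset G_L$. \done

\subsection{Definition of the homology}\label{definition}

Strips for $(J_t,H_t\,dt)$ are the negative gradient lines of an action
functional $\mathcal A$. Its critical points carry an index $I$, defined up
to a constant, whose differences are spectral flows. The gauge group $\HH$
of the interval shifts $I$ and $\mathcal A$ by homomorphisms
$I_\HH\colon\HH\to\Z$ and $E_\HH\colon\HH\to\R$. Put
$\Gamma=\HH/(\ker I_\HH\cap\ker E_\HH)$. The Novikov ring $\Lambda$ is
graded. Its part $\Lambda_k$ consists of the formal sums over $\Z_2$ of
elements of $\Gamma$ with $I_\HH=k$, only finitely many of which have
$E_\HH$ above any given level. Nonzero homogeneous elements are invertible.

Each point of $\bar L\cap\phi_{\bar H}(\bar L)$ is a free $\HH$-orbit of
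critical points. Choose representatives and let $CF_*$ be the free graded
$\Lambda$-module which they generate. A strip $w$ from $x$ to $y$
determines $\gamma(w)\in\Gamma$ with
\begin{equation}\label{weights}
\ind(w)=I(x)-I(y)-I_\HH(\gamma(w)),\quad
a(w)=\mathcal A(x)-\mathcal A(y)-E_\HH(\gamma(w)).
\end{equation}
The family $J=(J_t)$ is \emph{regular} if all $D_w$ are onto. Regular
families are $C^\infty$-dense. For such $J$ one sets
$\partial x=\sum\gamma(w)y$, summing over the strips of index one modulo
translation. Then $\partial^2=0$, and continuation maps show that the
homology $HF_*(L,\mu;\Lambda)$ is independent of $(H,J)$, see \cite{F1}.

\subsection{A rank function}

Let $\OO$ be the valuation ring of series $\sum c_iT^{\lambda_i}$ with
$c_i\in\Z_2$ and $0\leq\lambda_i\to\infty$. The valuation $\mathrm{val}$ is
the least exponent. We denote the maximal ideal by $\mm$ and the field of
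fractions by $\mathbb K$. For a matrix $X$ over $\OO$ and $\lambda>0$
define
$$\rk_\lambda(X)=\max\{\,j-\mathrm{val}(\Delta)/\lambda:
j\geq0,\ \Delta\text{ a nonzero $j\times j$ minor of }X\,\},$$
the empty minor being $1$. The following properties are immediate from the
Laplace and Cauchy-Binet formulas.
\begin{description}
\item[(R1)] $\rk_\lambda(X)$ depends only on $X$ modulo $T^\lambda$. It is
at most the rank of $X$ over $\mathbb K$, and tends to this rank as
$\lambda\to\infty$.
\item[(R2)] $\rk_\lambda(XY)\leq\min(\rk_\lambda X,\rk_\lambda Y)$. In
particular, $\rk_\lambda$ does not depend on the choice of bases.
\item[(R3)] Adding a column increases $\rk_\lambda$ by at most one.
\item[(R4)] For a block triangular matrix, $\rk_\lambda$ is at least the
sum of its values on the diagonal blocks. Equality holds for a block
diagonal matrix.
\end{description}

\subsection{Small Hamiltonians}

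Choose a Morse function $f$ on $\bar L$ which is Morse-Smale for the
quotient metric. Let $r$ be the number of its critical points and
$\partial^f$ its Morse boundary operator over $\Z_2$. Extend $f$ to a
function on $\bar M$ which is invariant under the involution. The points of
$\crit(f)$ remain critical. By adding a quadratic form in the normal
coordinates near each of them we make the Hessian there complex linear.
Lift this function to $\mu^{-1}(0)$, extend it constantly along short
normal geodesics, and cut it off with a function of $|\mu|^2$. The result
$\tilde f$ has compact support, is invariant under $G$ and $R$, and has the
following properties.
\begin{description}
\item[(F1)] $\nabla\tilde f$ is horizontal along $\mu^{-1}(0)$. Hence
$d\mu(\nabla\tilde f)=O(|\mu|)$.
\item[(F2)] At a point of $L\cap\mu^{-1}(0)$ over $\crit(f)$, the Hessian
$\nabla^2\tilde f$ vanishes on $\im\ell\oplus J_0\im\ell$ and is the
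complexification of $\nabla^2f$ on the horizontal space.
\end{description}
Put $H_\eps=-\eps\tilde f$ for $0<\eps\leq\eps_0$, where
$\eps_0\|\nabla^2\tilde f\|_\infty<\pi$. We shall decrease $\eps_0$
finitely many times. In a Weinstein neighbourhood,
$\phi_{\bar H_\eps}(\bar L)$ is the graph of a one-form which vanishes on
$\crit(f)$ and equals $\pm\eps\,df+O(\eps^2)$ in $C^1$. So for small
$\eps_0$ the Hamiltonian $H_\eps$ is nondegenerate and the intersection
points are those of $\crit(f)$. We represent them by constant paths in
$L\cap\mu^{-1}(0)$.

Let $C$ be the free $\OO$-module on $\crit(f)$. For regular $J$ define
$$\partial_\eps\colon C\to C,\qquad\partial_\eps x=\sum T^{a(w)}y,$$
summing over the same strips as for $\partial$. By (\ref{weights}), this
matrix arises from $\partial$ by substituting $T^{-E_\HH(\gamma)}$ for
$\gamma$ and rescaling the basis over $\mathbb K$. Thus
$\partial_\eps^2=0$. By (A1), $\partial_\eps\equiv0$ modulo $\mm$.

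For each $\eps$ we consider only $J$ close to $J_0$. Then
$\rk_\lambda(\partial_\eps)$ is independent of $J$. Indeed, join two
choices by a regular homotopy close to $J_0$, keeping $H_\eps$ fixed, and
weight the continuation map by $T^{a(w)}$. By (A1) we have $a(w)>0$ unless
$w$ is constant. At a constant, $D_w$ is a small perturbation of a
translation invariant Fredholm operator, hence invertible. So the
continuation map is the identity modulo $\mm$, and is invertible over
$\OO$.

\section{Strips of small energy}\label{small}

Let $\partial^f_\eps$ be obtained from $\partial^f$ by multiplying the
coefficient of $y$ in $\partial^fx$ by $T^{\eps(f(x)-f(y))}$. The two
matrices are conjugate over $\mathbb K$.

\begin{thm}\label{morse}
There are $\hbar,\eps_0>0$ such that for $0<\eps\leq\eps_0$ the index $I$
on $\crit(f)$ is the Morse index $\ind_f$ up to a constant, and
$$\partial_\eps\equiv\partial^f_\eps\pmod{T^\hbar}$$
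for all regular $J$ sufficiently close to $J_0$.
\end{thm}
\head{Proof:} There are four steps. In the first three, $J=J_0$.

\head{Step 1:} \emph{If $\hbar$ and $\eps_0$ are small, every strip of
energy at most $\hbar$ is gauge equivalent to $(y(s),0)$, where $y$ is a
horizontal lift to $L$ of a flow line of $-\eps\nabla f$.}
\medskip

Put $v=d_Au(\partial_t)$. The first equation in (\ref{vortex}) reads
$d_Au(\partial_s)=-J_0v-\eps\nabla\tilde f$. By Lemma~\ref{flat} it is
enough to show that $v$ and $\mu(u)$ vanish. Let $\nabla_s,\nabla_t$ be the
covariant derivatives twisted by $A$. From
$\nabla_sv-\nabla_t(d_Au(\partial_s))=\ell(*F_A)$ and $d\mu=-\ell^*J_0$ we
get
\begin{equation}\label{system}
\begin{aligned}
\nabla_sv+J_0\nabla_tv+\ell\mu(u)
 &=-(\nabla_vJ_0)v-\eps\nabla_v\nabla\tilde f,\\
\nabla_s\mu(u)+\ell^*v&=-\eps\,d\mu(\nabla\tilde f),\\
\nabla_t\mu(u)+\ell^*J_0v&=0.
\end{aligned}
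\end{equation}
On the boundary, $v\in J_0TL$ and $\mu(u)\in\g_-$.

Suppose there are strips $w_\nu$ with $\eps_\nu\to0$, $E(w_\nu)\to0$ and
$c_\nu=\sup(|v_\nu|+|\mu(u_\nu)|)>0$. Both terms decay at the ends, so
after a translation the supremum is attained at $s=0$. By (A3) and
Lemma~\ref{flat} we may assume that $w_\nu$ converges in $C^\infty_{loc}$
to a constant $(p,0)$ with $p\in L\cap\mu^{-1}(0)$. In particular
$c_\nu\to0$, and by (F1) the right hand sides of (\ref{system}) are
$o(c_\nu)$. The elliptic estimate bounds $(v_\nu,\mu(u_\nu))/c_\nu$ in
$W^{1,4}_{loc}$. A subsequence therefore converges locally uniformly to a
bounded nonzero solution $(\xi,\beta)$ of
$$\partial_s\xi+J_0\partial_t\xi+\ell_p\beta=0,\qquad
\partial_s\beta=-\ell_p^*\xi,\qquad\partial_t\beta=-\ell_p^*J_0\xi.$$
Repeated reflection by $(-dR,-\dot S)$ extends it to the plane. There
$(\partial_s^2+\partial_t^2)\beta=\ell_p^*\ell_p\beta$. Since
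$\ell_p^*\ell_p$ is positive definite and $\beta$ is bounded, the Fourier
transform shows that $\beta=0$. Then $\xi$ is horizontal and holomorphic.
By Liouville's theorem it is a nonzero constant, and $dR\,\xi=-\xi$.

Choose a $G$-invariant function $\vartheta$ with $d\vartheta(p)\xi\neq0$.
Replacing it by $\vartheta-\vartheta\circ R$, we may assume that it
vanishes on $L$. Then
$$\int_0^1d\vartheta(v_\nu(0,t))\,dt
=\vartheta(u_\nu(0,1))-\vartheta(u_\nu(0,0))=0.$$
Dividing by $c_\nu$ and passing to the limit gives $d\vartheta(p)\xi=0$, a
contradiction.

\head{Step 2:} \emph{If a path $y$ in $L$ joins points over
$x,x'\in\crit(f)$, the linearized operator $D$ at $(y(s),0)$ has index
$\ind_f(x)-\ind_f(x')$.}
\medskip

Write $\alpha=\phi\,ds+\psi\,dt$. The operator acts on
$\zeta=(\xi,\psi,\phi)$ with boundary values in
$V=T_yL\oplus\g_-\oplus\g_+$, and
$$D=\nabla_s+\mathbf J\partial_t+B+\eps\nabla^2\tilde f,$$
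$$\mathbf J\zeta=(J_0\xi,-\phi,\psi),\qquad
B\zeta=(\ell\phi+J_0\ell\psi,\,-\ell^*J_0\xi,\,\ell^*\xi).$$
The matrices $B$ and $\nabla^2\tilde f$ are symmetric, independent of $t$,
and preserve $V$. Moreover $\mathbf JV=V^\perp$ and
$B\mathbf J=-\mathbf JB$. So if $\zeta(t)$ is orthogonal in $L^2([0,1])$ to
the constants in $V$, then
\begin{equation}\label{gap}
\|(\mathbf J\partial_t+B)\zeta\|^2=\|\partial_t\zeta\|^2+\|B\zeta\|^2
\geq\pi^2\|\zeta\|^2.
\end{equation}
As $\eps\|\nabla^2\tilde f\|_\infty<\pi$, only the constants contribute to
the spectral flow. At a point of $L\cap\mu^{-1}(0)$, the kernel of $B|_V$
is the horizontal lift of $T\bar L$, and $B|_V$ is conjugate to its
negative by $\xi\mapsto-\xi$. By (F2), $(B+\eps\nabla^2\tilde f)|_V$
therefore has $\dim G+\ind_f$ negative eigenvalues at each endpoint. This
proves Step 2. Since $L$ is connected, it also proves the assertion about
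$I$. From now on we normalize $I=\ind_f$.

\head{Step 3:} \emph{If $\eps_0$ is small, $D$ is onto along the gradient
lines of index one.}
\medskip

There are finitely many such lines, of the form $y(s)=y_1(\eps s)$.
Trivialize along $y_1$ by an orthonormal frame of $TL$ whose first $n$
vectors are horizontal. Split $L^2([0,1])$ into
$\ker(\mathbf J\partial_t+B)=\R^n$ and its orthogonal complement. Then
$$D=\begin{pmatrix}D_f&O(\eps)\\O(\eps)&D_\perp\end{pmatrix},$$
where norms are those of operators on $L^2$. Here $D_f$ is the linearized
gradient equation of $\eps f$. By the Morse-Smale condition and rescaling
it has a right inverse of norm $O(1/\eps)$. On the complement,
$\mathbf J\partial_t+B$ is uniformly invertible by (\ref{gap}) and the
description of $\ker B|_V$. Its $s$-derivative is $O(\eps)$. Integration by
parts over the strip gives
$$\|(\pm\partial_s+\mathbf J\partial_t+B)\zeta\|^2\geq
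\|\partial_s\zeta\|^2+\|(\mathbf J\partial_t+B)\zeta\|^2
-O(\eps)\|\zeta\|^2.$$
Hence $D_\perp$ has an inverse of norm $O(1)$. Eliminating this block
leaves $D_f+O(\eps^2)$, which is onto.

\head{Step 4:} \emph{The congruence holds.}
\medskip

Decrease $\eps_0$ so that
\begin{equation}\label{osc}
r\,\eps_0(\max f-\min f)<\hbar.
\end{equation}
A gradient line from $x$ to $y$ has energy $\eps(f(x)-f(y))<\hbar$, and its
horizontal lifts to $L$ form one $G_L$-orbit. As $J\to J_0$, strips of
index one and energy below $\hbar$ subconverge to broken gradient lines, by
(A3) and Step 1. Every piece has positive index by Step 2, so there is only
one piece. By Step 3 and the implicit function theorem, for $J$ close to
$J_0$ these strips correspond bijectively to the gradient lines of index
one, with the same value of $a$. \done

\section{The doubling inequality}\label{doubling}

This section is devoted to the following theorem.

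\begin{thm}\label{double}
For $0<2\eps\leq\eps_0$ and $\lambda>0$ we have
$$\rk_{2\lambda}(\partial_{2\eps})\leq\rk_\lambda(\partial_\eps).$$
\end{thm}

Fix $\eps$, $\lambda$ and an integer $N>n$. Choose $\delta>0$ such that the
set $\{|\mu|\leq\delta\}$ lies in the interior of $M_0$, and such that on
it $G$ acts freely and $\im\ell\cap J_0\im\ell=0$. Call an open subset of
the domain \emph{large} if its area exceeds $(2\lambda+1)/\delta^2$. A
vortex of energy at most $2\lambda+1$ satisfies $|\mu(u)|<\delta$ somewhere
in every large set.

\subsection{The triangle}

Let
$$\Sigma=\{z\in\C:\operatorname{Im}z\geq0\}\setminus\{\pm1\},\qquad
\sigma+i\tau=\tfrac1\pi\log(z^2-1),\quad0\leq\tau\leq2.$$
The set $|\sigma|\geq1$ consists of three ends. The first input, at $1$,
has coordinates $(s,t)=(\sigma,\tau)$. The second input, at $-1$, has
coordinates $(\sigma,\tau-1)$. The output, at $\infty$, has coordinates
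$(\sigma/2,\tau/2)$. The reflection $\iota(z)=-\bar z$ exchanges the
inputs, and in these coordinates it is $(s,t)\mapsto(s,1-t)$. Choose an
$\iota$-invariant conformal metric which is standard on the ends and
extends smoothly to the double $\C\setminus\{\pm1\}$. We arrange that some
large $\iota$-invariant open set $Z$ has compact closure in
$\{|\sigma|<1\}\setminus\partial\Sigma$.

The \emph{standard datum} is $(J_0,H_\eps\,d\tau)$. Its Hamiltonian is
$H_\eps$ on the inputs and $H_{2\eps}$ on the output. Define
$$(u,A)^\dagger=(R\circ u\circ\iota,\ \dot S\iota^*A),\qquad
J^\dagger_z=-R^*J_{\iota(z)},\qquad K^\dagger=-(\iota^*K)\circ R.$$
We use the same formulas on the strip, with $\iota(s,t)=(s,1-t)$. If $w$ is
a vortex for $(J,K)$, then $w^\dagger$ is one for $(J^\dagger,K^\dagger)$
with the same $a$ and index. Since $R$ fixes $L$ pointwise, the limits in
$\crit(f)$ are unchanged, except that the two inputs are exchanged. In
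particular, $J^\dagger$ is regular on the strip if $J$ is, and gives the
same matrix $\partial_\eps$.

The standard datum is fixed by $\dagger$. So is the constant triangle
$w_x=(p,0)$, where $p\in L\cap\mu^{-1}(0)$ lies over $x\in\crit(f)$.

\begin{lemma}\label{linear}
For the standard datum, $D_{w_x}$ is injective. Its cokernel has dimension
$k(x)=n-\ind_f(x)$, and $\dagger$ acts on it by $-1$.
\end{lemma}
\head{Proof:} By (F2) the operator splits, compatibly with $\dagger$, into
a gauge part and one summand for each vector of an eigenbasis of
$\nabla^2f(x)$.

In the gauge part write $\xi=\ell\eta_1+J_0\ell\eta_2$ and
$\eta=\eta_1+i\eta_2$. Take the Coulomb condition and the curvature
equation as the real and imaginary parts of one equation. After division of
this equation by $2$, the operator becomes
$$(\eta,\alpha^{0,1})\mapsto
\big(\tfrac12\ell^*\ell\eta-\bar\partial^*\alpha^{0,1},\
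\bar\partial\eta+\alpha^{0,1}\big).$$
On the double of $\Sigma$, which is complete, this is a skew-adjoint
elliptic operator plus a positive definite constant matrix. It is therefore
invertible. Our boundary conditions describe the sections invariant under
the reflection of the double combined with $(dR,\dot S)$, and the operator
is equivariant. So it is invertible on $\Sigma$ as well.

For an eigenvalue $\kappa$ the summand acts on functions
$\xi\colon(\Sigma,\partial\Sigma)\to(\C,\R)$. Since $\sigma+i\tau$ is
holomorphic, it is
$$\xi\mapsto(d\xi-i\eps\kappa\,\xi\,d\tau)^{0,1}
=\varrho^{-1}\bar\partial(\varrho\,\xi),\qquad
\varrho=e^{\eps\kappa\sigma}=|z^2-1|^{\eps\kappa/\pi}.$$
Recall that $0<2\eps|\kappa|<\pi$. If $\xi$ lies in the kernel, then
$\varrho\xi$ extends by reflection to a holomorphic function with removable
singularities at $\pm1,\infty$. It vanishes at a puncture where
$\varrho\to0$. Hence $\xi=0$.

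The dual of the cokernel consists of the functionals
$\beta\mapsto\operatorname{Im}\int_\Sigma\beta\wedge\varrho\,\theta$, where
$\theta$ is a holomorphic one-form, real on $\partial\Sigma$, such that
$\varrho\theta$ decays on the ends. If $\kappa<0$, decay allows only a
simple pole at $\infty$, and so $\theta=0$. If $\kappa>0$, it allows only
simple poles at $\pm1$, and so
$$\theta\in\R\cdot\frac{dz}{z^2-1}.$$
This form satisfies $\overline{\iota^*\theta}=-\theta$. The involution
$\dagger$ acts by $\beta\mapsto\overline{\iota^*\beta}$. Complex
conjugation and the reversal of orientation each change the sign of
$\operatorname{Im}\int$, and these two signs cancel. So the functional is
odd. \done

\subsection{Transversality}

Let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$. The negative
gradient flow of $\frac12\sum_llb_l^2$ on $S^N$ is
$$\varphi_s(b)=\frac{(b_0,e^{-s}b_1,\dots,e^{-Ns}b_N)}
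{|(b_0,e^{-s}b_1,\dots,e^{-Ns}b_N)|}.$$
It is Morse-Smale with critical points $\pm e_i$. For $j\leq i$, the points
flowing from $e_i$ to $\pm e_j$ form the $(i-j)$-dimensional manifold
$$W_{ij}=\{b\in S^N\cap\mathrm{span}(e_j,\dots,e_i):b_i>0,\ b_j\neq0\}.$$
Let $U=-U$ be a union of disjoint closed balls around the critical points.
We take them so small that $\{s:\varphi_s(b)\notin U\}\times(0,1)$ is large
for every nonconstant flow line.

Choose $J$ regular for $H_\eps$ and $J'$ regular for $H_{2\eps}$. Then
choose two families, depending smoothly on $b\in S^N$.
\begin{description}
\item[(D1)] Families $J'_b=(J'_{b,t})$ with $J'_{-b}=(J'_b)^\dagger$, such
that $J'_b=J'$ on the ball around each $+e_i$.
\item[(D2)] Data $(J_b,K_b)$ on the triangle with
$(J_{-b},K_{-b})=(J_b^\dagger,K_b^\dagger)$. Here $J_b$ equals $J$ on the
first input, $J^\dagger$ on the second input and $J'_{\varphi_s(b)}$ on the
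output, and $K_b-H_\eps\,d\tau$ is supported in the closure of $Z$.
\end{description}
Write compatible structures as $J_0\exp(Y)$, with $Y$ symmetric and
anticommuting with $J_0$. Both $G$ and $\dagger$ act linearly on $Y$, so
the families can be constructed by cutting off and averaging. By taking $J$
and $J'$ close to $J_0$ we can make them as close as we like to $J_0$ and
to the standard datum, uniformly in $b$ and on the domain, with all
derivatives along the domain and $M$. \emph{All statements below are for
sufficiently close choices.}

For $x,x',y\in\crit(f)$ we consider two spaces of pairs $(b,w)$ with
$b\in W_{ij}$ and $a(w)<2\lambda$. In $\mathcal S_{ij}(x;y)$, the vortex
$w$ is a strip from $x$ to $y$ for $(J'_{\varphi_s(b)},H_{2\eps}\,dt)$. In
$\mathcal T_{ij}(x,x';y)$, it is a triangle for $(J_b,K_b)$ with inputs
$x,x'$ and output $y$. By (A1) all these vortices have energy at most
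$2\lambda+1$. The group $\R$ acts on $\mathcal S_{ij}$ by translating $b$
and $w$ simultaneously.

\begin{lemma}\label{trans}
For generic families (D1) and (D2), all $\mathcal S_{ij}$ and
$\mathcal T_{ij}$ are regular, of dimension $\ind(w)+i-j$ at $(b,w)$.
\end{lemma}
\head{Proof:} The spaces $\mathcal S_{ii}$ are regular by the choice of
$J'$. At a constant strip $D_w$ is invertible, since $J'_b$ is close to
$J_0$. In the other cases we apply the Sard-Smale theorem, first to (D1)
and then to (D2). We must show that an element $(\xi,\psi,\phi)$ of
$\ker D_w^*$ vanishes if it annihilates all variations of the family.

It suffices to show that $\xi=0$ on a nonempty open set where
$|\mu(u)|<\delta$. On such a set the adjoint equation gives
$\ell\phi+J\ell\psi=0$, where $J$ is the structure of the datum. Hence
$\phi=\psi=0$ there, and unique continuation for Cauchy-Riemann operators
\cite{FHS} applies.

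For a nonconstant strip with $i>j$, let $O$ be the set of interior points
with $\varphi_s(b)\notin U$ and $|\mu(u)|<\delta$. It is open and nonempty.
Work in a gauge with $A=\Psi\,dt$. If $\partial_su$ vanished on $O$,
differentiating (\ref{vortex}) would give $\ell\,\partial_s\Psi=0$, and so
$\partial_s\Psi=0$, on $O$. Now $(\partial_su,\partial_s\Psi,0)$ lies in
the kernel of $D_w$ plus a term of order zero, which accounts for the
$s$-dependence of the datum. It would thus vanish identically. So
$\partial_su\neq0$ on a nonempty open subset of $O$. The flow line embeds
into $\R P^N$, because $\sum_llb_l^2$ decreases strictly along it, and $G$
acts freely near $u(O)$. Neither symmetry therefore restricts the variation
of the almost complex structure near a point of this subset. As in
\cite{FHS}, such variations force $\xi=0$ there.

For a triangle, let $O$ be the nonempty open subset of $Z$ where
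$|\mu(u)|<\delta$. The involution $(b,z)\mapsto(-b,\iota z)$ is free. So
near a point of $O$ we may vary $K_b$ by $K_1\,ds+K_2\,dt$ with arbitrary
$G$-invariant functions $K_1,K_2$. The vectors $X_{K_1}+JX_{K_2}$ fill
$(J\im\ell)^\perp+(\im\ell)^\perp=TM$. Hence $\xi=0$ on $O$. \done

\subsection{The product}

\begin{lemma}\label{positive}
Every triangle for (D2) has $a(w)\geq0$. Those with $a(w)=0$ lie, modulo
gauge, in prescribed $W^{1,4}$-neighbourhoods of the constants $w_x$.
\end{lemma}
\head{Proof:} Consider triangles with $a\leq0$ for data tending to the
standard datum. By (A1) their energies tend to zero. By (A3) a subsequence
converges, without breaking, to a standard triangle of energy zero. The
limit satisfies $\mu(u)=0$ and $d_Au=X_{H_\eps}(u)\,d\tau$. On an end its
projection to $\bar M$ is independent of $s$, and hence equal to some
$x\in\crit(f)$. As $x$ is a zero of the Hamiltonian vector field, the
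projection equals $x$ everywhere. By Lemma~\ref{flat} the limit is $w_x$.
Finally, $a=0$ near $w_x$. \done

Let $\mathbf C=\bigoplus_{i=0}^NC\,e_i$, where the $e_i$ now serve as
formal symbols. Define $\OO$-linear maps $\mathbf d$ on $\mathbf C$ and
$m\colon\bigoplus_{i=0}^N(C\otimes C)e_i\to\mathbf C$ by
$$\mathbf d(xe_i)=\sum_{j,\,y}\ \sum_{\mathcal S_{ij}(x;y)/\R}T^{a(w)}ye_j,
\qquad
m((x\otimes x')e_i)=\sum_{j,\,y}\ \sum_{\mathcal T_{ij}(x,x';y)}
T^{a(w)}ye_j.$$
The inner sums run over the pairs with $\ind(w)+i-j=1$ and
$\ind(w)+i-j=0$, respectively. The matrix $\mathbf d$ is block triangular,
and each of its $N+1$ diagonal blocks is $\partial_{2\eps}$ modulo
$T^{2\lambda}$.

\begin{lemma}\label{chain}
These sums are finite. With $e_{-1}=0$ we have, modulo $T^{2\lambda}$,
$$\mathbf d\,m((x\otimes x')e_i)\equiv
m\big((\partial_\eps x\otimes x'+x\otimes\partial_\eps x')e_i
+(x\otimes x'+x'\otimes x)e_{i-1}\big).$$
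\end{lemma}
\head{Proof:} The map $(b,w)\mapsto(-b,w^\dagger)$ identifies the moduli
spaces over $-W_{ij}$ with those over $W_{ij}$, with the inputs exchanged.
In particular the former are regular too.

By (A3), a sequence in the $d$-dimensional part of $\mathcal T_{ij}$
subconverges to a triangle over some $\pm W_{i'j'}$, with
$j\leq j'\leq i'\leq i$, together with a number $\nu$ of strips. The strips
at the output lie over a broken flow line from $\pm e_{j'}$ to $\pm e_j$.
All pieces have $a\geq0$, hence $a<2\lambda$, and so they are regular. The
triangle lies in a space of dimension at least zero, and each strip in a
space of dimension at least one. Adding these dimensions gives
$$d\geq(i-i')+\nu.$$
For $d=0$ this is compactness. The same count applies to
$\mathcal S_{ij}/\R$.

For $d=1$, either $i'=i$ and one strip breaks off, or $i'=i-1$ and nothing
breaks. Each such configuration is the limit of exactly one end. In the
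first case this is (A4). In the second case it follows from the implicit
function theorem, because regularity over $\pm W_{i-1,j}$ makes $b_i$ a
local coordinate on the moduli space. Breaking at the output gives the left
hand side of the formula. Breaking at an input gives the terms with
$\partial_\eps$. The faces $W_{i-1,j}$ and $-W_{i-1,j}$ give the terms
$(x\otimes x')e_{i-1}$ and $(x'\otimes x)e_{i-1}$. For each value of $a$
the number of ends is even. \done

\begin{lemma}\label{leading}
Let $n\leq i\leq N$ and $x,x'\in\crit(f)$. Modulo $\mm$,
$$m((x\otimes x')e_i)\equiv
\begin{cases}xe_{i-k(x)}&x=x',\\0&x\neq x'.\end{cases}$$
\end{lemma}
\head{Proof:} By Lemma~\ref{positive} only triangles near some $w_x$
contribute. They have all three limits equal to $x$, and their index is
$-k$, where $k=k(x)$. So we have to show that their number in
$\mathcal T_{ij}(x,x;x)$ is odd for $j=i-k$.

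Write a pair near $w_x$ as $(\exp_p\xi,\alpha)$ with
$\zeta=(\xi,\alpha)\in W^{1,4}$. Transport (\ref{vortex}) to $T_pM$ along
geodesics, project the first equation to the $(0,1)$-forms for $J_0$, and
add the Coulomb condition. This gives an equation $\mathcal F_b(\zeta)=0$
in a fixed $L^4$-space. Since $R$ is an isometry,
$\mathcal F_{-b}(\zeta^\dagger)=\mathcal F_b(\zeta)^\dagger$. Uniformly in
$b$, the map $\mathcal F_b$ is $C^1$-close to the map for the standard
datum, which vanishes at $0$ and has differential $D_{w_x}$ there. For
fixed $\zeta$ it is continuous in $b\in S^N$ by dominated convergence.
Indeed, on the ends $b$ enters only through the almost complex structure,
and this multiplies the $L^4$-form $d_Au-X_K(u)$.

Let $Q$ be a $\dagger$-invariant complement of the image of $D_{w_x}$. By
Lemma~\ref{linear}, $D_{w_x}$ is injective, $\dim Q=k$ and $\dagger=-1$ on
$Q$. The contraction principle gives a unique small $\zeta(b)$, continuous
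in $b$, with
$$\chi(b):=\mathcal F_b(\zeta(b))\in Q.$$
By uniqueness $\zeta(-b)=\zeta(b)^\dagger$, and hence $\chi(-b)=-\chi(b)$.
The triangles near $w_x$ correspond to the zeros of $\chi$.

Restrict $\chi$ to the unit sphere $S^k$ of
$\mathrm{span}(e_j,\dots,e_i)$. By Lemma~\ref{trans} it has no zeros
outside $\pm W_{ij}$, since these would lie in moduli spaces of negative
dimension. On $\pm W_{ij}$ it is smooth, because locally in $b$ the datum
varies only on a compact set. Its zeros there are nondegenerate by
Lemma~\ref{trans}. An odd map $S^k\to\R^k$ with nondegenerate zeros has an
odd number of pairs of zeros. This is the Borsuk-Ulam theorem, in the form
that the sum of $k$ tautological line bundles over $\R P^k$ has Euler
number one modulo $2$. Each pair has exactly one point in $W_{ij}$. \done

\head{Proof of Theorem~\ref{double}:} Since $\OO$ is a valuation ring,
$\ker\partial_\eps$ is a direct summand of $C$. Put the induced map
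$C/\ker\partial_\eps\to\ker\partial_\eps$ in Smith normal form. This gives
a basis of $C$ in which every basis vector $z$ satisfies
$\partial_\eps z=c_zz'$, where $c_z\in\mm$ and $z'$ is a basis vector with
$\partial_\eps z'=0$. Define a linear map $\partial^{(2)}$ by
$\partial^{(2)}z=c_z^2z'$. Squaring the entries squares the minors, so
$$\rk_{2\lambda}(\partial^{(2)})=\rk_\lambda(\partial_\eps).$$
For $n\leq i\leq N$ define linear maps $P_i\colon C\to\mathbf C$ on this
basis by
$$P_iz=m\big((z\otimes z)e_i+(z\otimes\partial_\eps z)e_{i+1}\big),$$
where $e_{N+1}=0$. Apply Lemma~\ref{chain} for $i<N$. The terms with $e_i$
and $e_{i-1}$ cancel in pairs, and there remains
\begin{equation}\label{square}
\mathbf dP_iz\equiv
m\big((\partial_\eps z\otimes\partial_\eps z)e_{i+1}\big)
=P_{i+1}\partial^{(2)}z\pmod{T^{2\lambda}}.
\end{equation}
Let $P=(P_n,\dots,P_{N-1})\colon C^{N-n}\to\mathbf C$. By (\ref{square}),
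(R1), (R2) and (R4),
$$\rk_{2\lambda}(\mathbf dP)\leq(N-n)\rk_\lambda(\partial_\eps).$$

Modulo $\mm$ we have $\partial_\eps\equiv0$, and $c^2\equiv c$ for all
$c\in\OO$. Lemma~\ref{leading} thus shows that $P_i$ reduces to the linear
map which sends $x\in\crit(f)$ to $xe_{i-k(x)}$. Hence $P$ is injective
modulo $\mm$, and adding $(n+1)r$ suitable columns makes it invertible. By
(R2), (R3) and (R4),
$$(N+1)\rk_{2\lambda}(\partial_{2\eps})\leq\rk_{2\lambda}(\mathbf d)
\leq(N-n)\rk_\lambda(\partial_\eps)+(n+1)r.$$
The numbers $\rk_{2\lambda}(\partial_{2\eps})$ and
$\rk_\lambda(\partial_\eps)$ do not depend on $J'$ and $J$, and hence not
on $N$. Divide by $N$ and let $N\to\infty$. \done

\section{Computation of the homology}\label{computation}

\head{Proof of Theorem~\ref{main}:} Fix $0<\eps\leq\eps_0$. Apply
Theorem~\ref{double} $k$ times, and then Theorem~\ref{morse} and (R1). This
gives
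$$\rk_{2^k\hbar}(\partial_\eps)\leq\rk_\hbar(\partial_{\eps/2^k})
=\rk_\hbar(\partial^f_{\eps/2^k})\leq\rank\partial^f.$$
Letting $k\to\infty$ we obtain
\begin{equation}\label{upper}
\rank\partial_\eps\leq\rank\partial^f.
\end{equation}

Grade $C$ by $\ind_f$ modulo the subgroup $I_\HH(\Gamma)$ of $\Z$. Both
$\partial_\eps$ and $\partial^f$ lower this degree by one. Denote their
blocks in degree $j$ by $\partial_{\eps,j}$ and $\partial^f_j$. By
(\ref{osc}), every nonzero minor of $\partial^f_\eps$ has valuation less
than $\hbar$. So Theorem~\ref{morse} and (R1) give
$$\rank\partial_{\eps,j}\geq\rk_\hbar(\partial_{\eps,j})
>\rank\partial^f_j-1.$$
Ranks are integers, so $\rank\partial_{\eps,j}\geq\rank\partial^f_j$. By
(\ref{upper}), equality holds for every $j$.

For $j\in\Z$, a basis of $CF_j$ over the field $\Lambda_0$ is obtained by
choosing one translate of index $j$ of each critical point with
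$\ind_f\equiv j$ modulo $I_\HH(\Gamma)$. The substitution
$\gamma\mapsto T^{-E_\HH(\gamma)}$ embeds $\Lambda_0$ in $\mathbb K$. By
(\ref{weights}) it turns $\partial|_{CF_j}$ into $\partial_{\eps,j}$, up to
rescaling rows and columns. Therefore
$$\dim_{\Lambda_0}HF_j(L,\mu;\Lambda)
=\sum_{l\in j+I_\HH(\Gamma)}b_l(\bar L;\Z_2)
=\dim_{\Lambda_0}\big(H_*(\bar L;\Z_2)\otimes\Lambda\big)_j.$$
Since nonzero homogeneous elements of $\Lambda$ are invertible, these
dimensions determine a graded $\Lambda$-module up to isomorphism. \done

\head{Proof of Corollary~\ref{ag}:} Lift a Hamiltonian generating $\phi$ to
a $G$-invariant Hamiltonian on $M$ with compact support. Its complex $CF_*$
is free of rank $\#(\bar L\cap\phi(\bar L))$ over $\Lambda$. By
Theorem~\ref{main} the homology of this complex has rank
$\sum_kb_k(\bar L;\Z_2)$. \done

\end{document}
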